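\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,enumitem,array}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Posterior Means and a Short Proof of the Local Minimax Limit on KL Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Yang and Yuan (2026) on linear stochastic optimization. The theorem identifies the exact asymptotic minimax regret over a Kullback--Leibler (KL) ball with radius of order $1/n$, and shows that a truncated sample average approximation attains its rate. We apply minimax duality to the KL ball itself, so that the problem becomes one about weak limits of posterior means. The sharp upper bound then follows from Jensen's inequality, and no decision rule has to be transferred from a Gaussian model. A single expansion of a cumulant generating function supplies the Gaussian limit, the covariance ellipsoid, the moment bounds, and the least favorable family. All three parts of the theorem are proved under the original assumptions.

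\noindent\textbf{MSC2020 subject classifications:} Primary 62C20, 90C15; secondary 62C10, 62F12.
\end{abstract}

\section{Introduction}

In linear stochastic optimization, one chooses $\bm w$ from a compact convex set $\Omega\subset\R^d$ to maximize $\bm w^\top\E_Q\bm x$, having seen only $n$ independent draws from $Q$. Sample average approximation (SAA) optimizes against the sample mean. To judge it, or any other policy, one needs the smallest regret that can be guaranteed when $Q$ is close to a given law $P$.

\citet[Theorem~5.2]{YangYuan2026} found this benchmark for the neighborhood $\KL(Q\|P)\le M^2/(2n)$. After normalization by the local growth of the support function of $\Omega$, the minimax regret converges to the value of a Gaussian shift problem on the covariance ellipsoid of $P$. SAA with truncated observations attains the rate. The result requires no smoothness of the support function and covers the whole KL ball.

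These two features also make the sharp constant delicate. The loss changes with $n$, and after normalization it need not be bounded on $\Omega$. A nearly optimal Gaussian rule also changes with $n$ and need not be continuous, so an ordinary central limit theorem does not control its risk. Yang and Yuan therefore restrict the action set, add Gaussian noise to the truncated mean, prove convergence in total variation, and average the noise out again. We show that all of these steps can be avoided by taking limits of priors in place of decision rules.

\subsection{Main contributions}

The theorem is due to Yang and Yuan. Our contribution is a simpler proof, based on three observations.

\paragraph{Duality on the KL ball.}
For each $n$, the normalized minimax regret is a supremum over priors of $\E[\varphi_n(\bm u)-\varphi_n(\bm m_n)]$. Here $\bm u$ is the local mean, $\bm m_n$ is its posterior mean, and $\varphi_n$ is convex. Actions no longer appear, and both arguments are bounded. In a weak limit, the posterior mean dominates the Gaussian posterior mean in convex order. This is the upper bound.

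\paragraph{One statistic for both bounds.}
For the lower bound, we tilt $P$ exponentially by the truncated observation itself. The truncated mean is then sufficient, and the posterior has density $1+o(1)$ with respect to a Gaussian-model posterior, uniformly over all samples. Convergence of likelihood processes is not needed.

\paragraph{One Gaussian approximation.}
The cumulant generating function of the standardized truncated mean has Hessian $I_d+o(1)$, uniformly over the KL ball. This follows in a few lines from Pinsker's inequality, and it is the only Gaussian approximation we use.

\subsection{Relation to existing literature}

\paragraph{The original proof.}
The proof in \citet{YangYuan2026} is the only earlier one known to us. We retain three of its ideas: writing the Bayes regret as a Jensen gap, controlling truncated observations by the Pinsker and entropy inequalities, and bounding the plug-in regret by a second difference and a doubling argument. All three are proved again below. Table~\ref{tab:comparison} lists the steps that we replace.

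\paragraph{Minimax duality and local asymptotics.}
The duality argument by separation and compactness is classical \citep{Wald1950,Fan1953,LeCam1986}. So is the strategy of evaluating a minimax risk through nearly least favorable priors; see, for example, \citet{DonohoJohnstone1994}. Submodels with bounded scores are standard in semiparametric theory \citep[Chapter~25]{vanderVaart1998}, and \citet{DuchiRuan2021} use them in stochastic optimization. \citet{HiranoPorter2009} obtain local minimax regret bounds for treatment choice through limits of experiments.

\paragraph{Bayes risk under weak convergence.}
Our upper bound uses the known principle that optimal Bayes risk is upper semicontinuous under weak convergence. See \citet{WuVerdu2012} for squared error, and \citet[Theorem~3.2]{YukselLinder2012} and \citet{DomanovitzKhina2025} for a fixed bounded continuous loss. Our loss varies with $n$, so we give a direct argument.

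\subsection{Organization}
Section~\ref{sec:theorem} states the theorem, and Section~\ref{sec:lemmas} states the four lemmas behind it. Section~\ref{sec:discussion} compares the two proofs. Complete proofs are in the Supplement that follows the references.

\section{Local Minimax Risk on KL Neighborhoods}
\label{sec:theorem}

\subsection{Problem setup}

Write $\|\cdot\|$ for the Euclidean norm and $B_2(M)$ for its closed ball of radius $M$ about the origin. Fix a nonempty compact convex $\Omega\subset\R^d$. Let $f_*(\bm z)=\max_{\bm w\in\Omega}\bm w^\top\bm z$, and let $\bm w_*(\bm z)$ be a Borel choice of maximizer. The reference law $P$ always satisfies
\begin{equation}
\E_P\|\bm x\|^2<\infty,\qquad \bm\mu=\E_P\bm x,\qquad \Sigma=\Cov_P(\bm x)\succ0.
\label{eq:second}
\end{equation}
Under a law $Q$ with mean $\bm\mu_Q$, the regret of $\bm w$ is $R_Q(\bm w)=f_*(\bm\mu_Q)-\bm w^\top\bm\mu_Q$. For fixed $M>0$, put
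\begin{align*}
\mathcal Q_n&=\Big\{Q\ll P:\ \E_Q\|\bm x\|<\infty,\ \KL(Q\|P)\le \frac{M^2}{2n}\Big\},\\
\mathcal R_n&=\inf_{\hat{\bm w}}\sup_{Q\in\mathcal Q_n}\E_{Q^{\otimes n}}R_Q(\hat{\bm w}),
\end{align*}
where $\hat{\bm w}$ ranges over all policies, that is, measurable maps $(\R^d)^n\to\Omega$.

The geometry enters through the remainder
\[
r_{\bm\mu}(\bm h)=f_*(\bm\mu+\bm h)-f_*(\bm\mu)-\bm w_*(\bm\mu)^\top\bm h,
\]
which is convex, Lipschitz, nonnegative, and zero at the origin. Assume that for a positive scale $a(\varepsilon)\to0$ and a finite function $\psi$,
\begin{equation}
\lim_{\varepsilon\downarrow0}\frac{r_{\bm\mu}(\varepsilon\bm t)}{a(\varepsilon)}=\psi(\bm t),\qquad \bm t\in\R^d.
\label{eq:expansion}
\end{equation}
When finite convex functions on $\R^d$ converge pointwise to a finite limit, the limit is convex and the convergence is uniform on bounded sets \citep[Theorem~10.8]{Rockafellar1970}. This applies to \eqref{eq:expansion}. Set $a_n=a(n^{-1/2})$ and $\varphi=\psi\circ\Sigma^{1/2}$.

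For a probability measure $\pi$ on $B_2(M)$, let $\bm T\sim\pi$ and $\bm G\sim\mathcal N(\bm0,I_d)$ be independent. The posterior mean of $\bm T$ given $\bm T+\bm G=\bm y$ is the bounded continuous function
\begin{equation}
\bm m_\pi(\bm y)=\frac{\int\bm t\,e^{\bm t^\top\bm y-\|\bm t\|^2/2}\,\pi(\dd\bm t)}{\int e^{\bm t^\top\bm y-\|\bm t\|^2/2}\,\pi(\dd\bm t)}.
\label{eq:gaussian_posterior}
\end{equation}
The limiting constant, which Yang and Yuan denote by $V_{M,I_d}(\psi\circ\Sigma^{1/2})$, is
\[
V=\sup_\pi J(\pi),\qquad J(\pi)=\E\big[\varphi(\bm T)-\varphi(\bm m_\pi(\bm T+\bm G))\big].
\]

Finally, let $\tau_n=\log^2(n+1)$, and obtain $\bm x^{(n)}$ from $\bm x$ by clipping each coordinate to $[-\tau_n,\tau_n]$. Truncated SAA is the policy $\bm w_*(\widetilde{\bm\mu}_n)$, where $\widetilde{\bm\mu}_n=n^{-1}\sum_{i=1}^n\bm x_i^{(n)}$.

\subsection{The exact limit}

\begin{theorem}[Yang and Yuan]
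\label{thm:main}
Assume \eqref{eq:second} and \eqref{eq:expansion}.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item \emph{Lower bound.} We have $\liminf_{n\to\infty}\mathcal R_n/a_n\ge V$.
\item \emph{Exact limit.} Suppose also that, for some $\eta>0$,
\begin{equation}
\E_Pe^{\bm\theta^\top(\bm x-\bm\mu)}<\infty\qquad\text{whenever }\|\bm\theta\|<\eta.
\label{eq:exponential}
\end{equation}
Then $\mathcal R_n/a_n\to V$.
\item \emph{Truncated SAA.} If \eqref{eq:exponential} holds and $V>0$, there are $0<c\le C<\infty$ such that, for all large $n$,
\[
ca_n\le\mathcal R_n\le\sup_{Q\in\mathcal Q_n}\E_{Q^{\otimes n}}R_Q(\bm w_*(\widetilde{\bm\mu}_n))\le Ca_n.
\]
\end{enumerate}
\end{theorem}

Conditions \eqref{eq:second} and \eqref{eq:expansion} are in force from now on, and \eqref{eq:exponential} is assumed only where stated. We take $n$ large throughout. Constants may depend on $P$, $M$ and the geometry, but not on $n$ or $Q$.

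\section{Reduction to Posterior Means}
\label{sec:lemmas}

\subsection{A Bayes representation on the KL ball}

Standardize the mean and the remainder by
\[
\bm u_Q=\sqrt n\,\Sigma^{-1/2}(\bm\mu_Q-\bm\mu),\qquad
\varphi_n(\bm u)=r_{\bm\mu}(\Sigma^{1/2}\bm u/\sqrt n)/a_n.
\]
Then $\varphi_n\to\varphi$ uniformly on bounded sets, and $\varphi$ is continuous. Writing $\Rightarrow$ for convergence in distribution, we therefore have
\begin{equation}
\E\varphi_n(\bm Z_n)\to\E\varphi(\bm Z)\quad\text{if the $\bm Z_n$ are uniformly bounded and $\bm Z_n\Rightarrow\bm Z$.}
\label{eq:pass}
\end{equation}

A \emph{prior} $\Pi$ is a random choice of $Q\in\mathcal Q_n$, measurably indexed by a finite or Euclidean parameter, for which $\bm u_Q$ is bounded. Given $Q$, the sample has law $Q^{\otimes n}$. Under the resulting joint law, define
\[
\bm m_n=\E[\bm u_Q\mid\bm x_1,\ldots,\bm x_n],\qquad
J_n(\Pi)=\E\big[\varphi_n(\bm u_Q)-\varphi_n(\bm m_n)\big].
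\]

\begin{lemma}[Bayes representation]
\label{lem:bayes}
We have $\mathcal R_n/a_n=\sup_\Pi J_n(\Pi)$.
\end{lemma}

In view of \eqref{eq:pass}, parts (i) and (ii) of the theorem are now questions about the limiting distributions of $\bm u_Q$ and $\bm m_n$.

\subsection{A uniform cumulant expansion}

Define the bounded score, its normalized sum, and the mean of that sum by
\[
\bm\xi_n(\bm x)=\Sigma^{-1/2}(\bm x^{(n)}-\E_P\bm x^{(n)}),\qquad
\bm Y_n=\frac1{\sqrt n}\sum_{i=1}^n\bm\xi_n(\bm x_i),\qquad
\bm v_Q=\sqrt n\,\E_Q\bm\xi_n.
\]
In particular, $\bm v_P=\bm0$. The cumulant generating function of $\bm Y_n$ under $Q^{\otimes n}$, and the associated tilt of $Q$, are
\[
K_Q(\bm\theta)=n\log\E_Qe^{\bm\theta^\top\bm\xi_n/\sqrt n},\qquad
\frac{\dd Q^{\bm\theta}}{\dd Q}=\frac{e^{\bm\theta^\top\bm\xi_n/\sqrt n}}{\E_Qe^{\bm\theta^\top\bm\xi_n/\sqrt n}}.
\]
Since $\sup_{\bm x}\|\bm\xi_n(\bm x)\|=O(\tau_n)$, we have, uniformly in $\bm x$, $Q$ and bounded $\bm\theta$,
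\begin{equation}
\frac{\dd Q^{\bm\theta}}{\dd Q}(\bm x)=1+O(\tau_n/\sqrt n).
\label{eq:density}
\end{equation}

\begin{lemma}[Cumulant expansion]
\label{lem:cumulant}
Uniformly in $Q\in\mathcal Q_n$ and in $\bm\theta$ in any bounded set,
\begin{equation}
\nabla K_Q(\bm\theta)=\bm v_Q+\bm\theta+o(1),\qquad
K_Q(\bm\theta)=\bm\theta^\top\bm v_Q+\tfrac12\|\bm\theta\|^2+o(1).
\label{eq:cumulant}
\end{equation}
Consequently:
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $\sup_{Q\in\mathcal Q_n}\|\bm v_Q\|\le M+o(1)$;
\item $\sup_{Q\in\mathcal Q_n}\E_{Q^{\otimes n}}e^{\|\bm Y_n\|}=O(1)$;
\item if $\bm v_Q\Rightarrow\bm T$ under priors $\Pi_n$, possibly along a subsequence, then $(\bm v_Q,\bm Y_n)\Rightarrow(\bm T,\bm T+\bm G)$ along that subsequence, with $\bm G\sim\mathcal N(\bm0,I_d)$ independent of $\bm T$.
\end{enumerate}
\end{lemma}

\subsection{Truncation bias and polynomial growth}

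The regret depends on $\bm u_Q$, while Lemma~\ref{lem:cumulant} concerns $\bm v_Q$. Their difference is
\begin{equation}
\bm u_Q-\bm v_Q=\sqrt n\,\Sigma^{-1/2}(\E_Q-\E_P)(\bm x-\bm x^{(n)}).
\label{eq:difference}
\end{equation}

\begin{lemma}[Truncation bias]
\label{lem:bias}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item For $Q=P^{\bm\theta}$, we have $\bm u_Q-\bm v_Q\to\bm0$ uniformly in $\bm\theta\in B_2(M)$.
\item Under \eqref{eq:exponential}, $\sup_{Q\in\mathcal Q_n}\E_Q\|\bm x-\bm x^{(n)}\|=O(1/n)$. Hence $\bm u_Q-\bm v_Q\to\bm0$ uniformly in $Q\in\mathcal Q_n$.
\end{enumerate}
\end{lemma}

The exponential moment enters the proof only through part (b). The last lemma is needed only for part (iii) of the theorem.

\begin{lemma}[Polynomial growth]
\label{lem:growth}
If $V>0$, there are $C,p<\infty$ such that $\varphi_n(\bm u)\le C(1+\|\bm u\|)^p$ for all $\bm u\in\R^d$ and all large $n$.
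\end{lemma}

\section{Discussion}
\label{sec:discussion}

The two halves of the exact limit have a common explanation. Under any prior, the sample contains the asymptotically Gaussian statistic $\bm Y_n$, so the Bayes regret is asymptotically at most a Gaussian Bayes regret. Under the tilts $P^{\bm\theta}$, that statistic is sufficient, and equality holds.

Table~\ref{tab:comparison} shows what this saves. In addition, the original proof follows $n\to\infty$ with two further limits for the lower bound and three for the upper bound. Here there are no such iterated limits.

\begin{table}[htbp]
\centering
\caption{The two proofs. Numbers on the left refer to the supplement of \citet{YangYuan2026}.}
\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.58\textwidth}>{\raggedright\arraybackslash}p{0.37\textwidth}@{}}
\toprule
Original step & Replacement\\
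\midrule
Minimax theorem for Markov kernels and derandomization (Lemma B.1) & Direct separation argument\\
Restricted action sets, smoothed limit in total variation, and transfer of a Gaussian rule (Lemmas B.2, F.1; Section F.3) & One weak limit and Jensen's inequality\\
Likelihood processes, Skorokhod coupling, and stability of the Bayes functional (Lemmas H.1, H.3) & The explicit likelihood \eqref{eq:likelihood}\\
Mean parametrization by the inverse function theorem, and expansion of high moments (Lemmas H.2, F.1) & Lemma~\ref{lem:cumulant}(a) and (b)\\
Continuity of the Gaussian value in the radius and the linear map (Lemma H.4) & Not needed\\
\bottomrule
\end{tabular}
\end{table}

The original proof also shows that policies depending on the data only through $\widetilde{\bm\mu}_n$ suffice for the constant $V$. Ours gives this as well. The proofs of Lemma~\ref{lem:bayes} and of the upper bound are unchanged if the sample is replaced by $\bm Y_n$, which is an affine function of $\widetilde{\bm\mu}_n$. Neither proof gives such a policy in closed form. We have not revisited the other results of Yang and Yuan, such as their boundary calculations and their examples in which ordinary SAA is suboptimal.

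\newpage
\begin{center}
{\Large Supplement to\\
\emph{Posterior Means and a Short Proof of the Local Minimax Limit on KL Neighborhoods}}
\end{center}

\paragraph{Proof roadmap.}
Section~\ref{app:lemmas} proves the four lemmas, and Section~\ref{app:theorem} deduces the theorem. No result of \citet{YangYuan2026} is assumed. Besides separation in $\R^k$ and the compactness theorems of Banach--Alaoglu and Prokhorov, we use the following textbook facts.
\begin{itemize}[itemsep=2pt]
\item Pinsker's inequality $\|Q-P\|_{\mathrm{TV}}^2\le\KL(Q\|P)/2$, and the entropy inequality
\[
\E_Qg\le\KL(Q\|P)+\log\E_Pe^g
\]
for measurable $g$ bounded below \citep[Chapter~4]{BLM2013}.
\item If the moment generating functions of $\bm Z_n$ converge pointwise to that of $\bm Z$, and all are finite everywhere, then $\bm Z_n\Rightarrow\bm Z$. This is the theorem of \citet{Curtiss1942} combined with the Cram\'er--Wold device.
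\end{itemize}

\appendix

\section{Proofs of the Lemmas}
\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:bayes}}
\begin{proof}
Fix a prior, and let $\bar{\bm\mu}=\bm\mu+\Sigma^{1/2}\bm m_n/\sqrt n$ be the posterior mean of $\bm\mu_Q$. The average regret of a policy is $\E f_*(\bm\mu_Q)-\E[\hat{\bm w}^\top\bar{\bm\mu}]$. It is minimized by $\hat{\bm w}=\bm w_*(\bar{\bm\mu})$, with value
\[
\E[f_*(\bm\mu_Q)-f_*(\bar{\bm\mu})]=a_nJ_n(\Pi).
\]
Here the affine part of $f_*$ cancels because $\E\bar{\bm\mu}=\E\bm\mu_Q$. Thus $\mathcal R_n\ge a_n\sup_\Pi J_n(\Pi)$.

For the converse, identify policies that agree $P^{\otimes n}$-almost everywhere. They form a bounded convex set $\mathcal D\subset L^\infty(P^{\otimes n};\R^d)$, described by the inequalities
\[
\int_A\bm z^\top\hat{\bm w}\dd P^{\otimes n}\le f_*(\bm z)P^{\otimes n}(A),\qquad A\text{ Borel},\quad\bm z\in\mathbb Q^d.
\]
So $\mathcal D$ is weak$^*$ closed, and hence weak$^*$ compact. For $Q\in\mathcal Q_n$, the risk $\rho_Q(\hat{\bm w})=\E_{Q^{\otimes n}}R_Q(\hat{\bm w})$ is affine and weak$^*$ continuous on $\mathcal D$, because $Q^{\otimes n}\ll P^{\otimes n}$.

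Let $c>a_n\sup_\Pi J_n(\Pi)$, and let $F\subset\mathcal Q_n$ be finite and nonempty. Suppose that the convex set $\{(\rho_Q(\hat{\bm w}))_{Q\in F}:\hat{\bm w}\in\mathcal D\}$ misses the orthant $(-\infty,c]^F$. A separating hyperplane then has a nonzero normal with nonnegative entries. After normalization, this is a prior on $F$ under which every policy has average regret at least $c$, contrary to the choice of $c$. Hence the closed sets $\{\rho_Q\le c\}$, $Q\in\mathcal Q_n$, have the finite intersection property. By compactness they have a common point, so $\mathcal R_n\le c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cumulant}}
\begin{proof}
All estimates are uniform in $Q\in\mathcal Q_n$ and bounded $\bm\theta$. Pinsker's inequality and \eqref{eq:density} give $\|Q^{\bm\theta}-P\|_{\mathrm{TV}}=O(\tau_n/\sqrt n)$. Since $\|\bm\xi_n\|=O(\tau_n)$,
\[
\nabla^2K_Q(\bm\theta)=\Cov_{Q^{\bm\theta}}(\bm\xi_n)=\Cov_P(\bm\xi_n)+O(\tau_n^3/\sqrt n)=I_d+o(1).
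\]
The last step is dominated convergence, using $\|\bm x^{(n)}\|\le\|\bm x\|$ and \eqref{eq:second}. Integrating from $K_Q(\bm0)=0$ and $\nabla K_Q(\bm0)=\bm v_Q$ proves \eqref{eq:cumulant}.

(a) For $\|\bm\theta\|=M$, apply the entropy inequality to $g=\bm\theta^\top\bm\xi_n/\sqrt n$ and multiply by $n$:
\[
\bm\theta^\top\bm v_Q\le M^2/2+K_P(\bm\theta)=M^2+o(1).
\]
Maximizing the left side gives $M\|\bm v_Q\|\le M^2+o(1)$.

(b) For every $\bm z\in\R^d$,
\begin{equation}
e^{\|\bm z\|}\le\sum_{\bm s\in\{-1,1\}^d}e^{\bm s^\top\bm z}.
\label{eq:signs}
\end{equation}
Thus $\E_{Q^{\otimes n}}e^{\|\bm Y_n\|}\le\sum_{\bm s}e^{K_Q(\bm s)}$, which is bounded by \eqref{eq:cumulant} and (a).

(c) Fix $\bm s,\bm\theta\in\R^d$. Conditioning on $Q$ and using \eqref{eq:cumulant}, we obtain
\[
\E e^{\bm s^\top\bm v_Q+\bm\theta^\top(\bm Y_n-\bm v_Q)}
=e^{\|\bm\theta\|^2/2+o(1)}\,\E e^{\bm s^\top\bm v_Q}
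\longrightarrow e^{\|\bm\theta\|^2/2}\,\E e^{\bm s^\top\bm T},
\]
because $\bm v_Q$ is uniformly bounded by (a). Hence $(\bm v_Q,\bm Y_n-\bm v_Q)\Rightarrow(\bm T,\bm G)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bias}}
\begin{proof}
Write $\Delta_n=\|\bm x-\bm x^{(n)}\|$, so that $\Delta_n\le\|\bm x\|\,\mathbb I\{\|\bm x\|>\tau_n\}$.

(a) For $Q=P^{\bm\theta}$, equations \eqref{eq:density} and \eqref{eq:difference} give
\[
\|\bm u_Q-\bm v_Q\|\le C\tau_n\E_P\Delta_n\le C\,\E_P\big[\|\bm x\|^2\,\mathbb I\{\|\bm x\|>\tau_n\}\big]\to0.
\]

(b) By \eqref{eq:exponential} and \eqref{eq:signs}, $\E_Pe^{2\gamma\|\bm x\|}<\infty$ for some $\gamma>0$. Also $e^{\gamma\Delta_n}\le1+e^{-\gamma\tau_n}e^{2\gamma\|\bm x\|}$. The entropy inequality therefore gives, for all $Q\in\mathcal Q_n$,
\[
\gamma\,\E_Q\Delta_n\le\frac{M^2}{2n}+e^{-\gamma\tau_n}\E_Pe^{2\gamma\|\bm x\|}=O(1/n).
\]
Since $P\in\mathcal Q_n$, the second assertion follows from \eqref{eq:difference}.
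\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth}}
\begin{proof}
We follow the doubling argument of Yang and Yuan. Let $b(s)=\max_{\|\bm u\|\le s}r_{\bm\mu}(\Sigma^{1/2}\bm u)$. Since $\varphi\ge0$ and $V>0$, we have $\max_{B_2(M)}\varphi>0$. The locally uniform convergence in \eqref{eq:expansion} then gives
\[
\lim_{\varepsilon\downarrow0}\frac{b(2M\varepsilon)}{b(M\varepsilon)}=\frac{\max_{B_2(2M)}\varphi}{\max_{B_2(M)}\varphi}<\infty.
\]
So $b$ is positive and $b(2s)/b(s)$ is bounded on some interval $(0,s_0]$. The ratio is also bounded for $s\ge s_0$: the Lipschitz property gives $b(2s)\le Cs$, and convexity gives $b(s)\ge sb(s_0)/s_0$.

Choose $p\ge1$ with $b(2s)\le2^pb(s)$ for all $s>0$. Iteration yields $b(ks)\le(2k)^pb(s)$ for all real $k\ge1$. Taking $k=1+\|\bm u\|$ and $s=n^{-1/2}$, we obtain
\[
\varphi_n(\bm u)\le2^p(1+\|\bm u\|)^p\max_{B_2(1)}\varphi_n.
\]
The last factor converges, and so is bounded.
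\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:theorem}

\subsection{The lower bound}
\begin{proof}[Proof of (i)]
We have $\bm v_{P^{\bm\theta}}=\nabla K_P(\bm\theta)$. By \eqref{eq:cumulant} and Lemma~\ref{lem:bias}(a), uniformly in $\bm\theta\in B_2(M)$,
\begin{gather*}
\bm v_{P^{\bm\theta}}=\bm\theta+o(1),\qquad \bm u_{P^{\bm\theta}}=\bm\theta+o(1),\\
n\KL(P^{\bm\theta}\|P)=\bm\theta^\top\nabla K_P(\bm\theta)-K_P(\bm\theta)=\tfrac12\|\bm\theta\|^2+o(1).
\end{gather*}
Choose $0\le\delta_n\to0$ with $2n\KL(P^{\bm\theta}\|P)\le\|\bm\theta\|^2+\delta_n$ on $B_2(M)$, and put $\lambda_n=(1-\delta_n/M^2)^{1/2}$. Each tilt has a bounded density with respect to $P$, and hence a finite mean. Therefore $P^{\lambda_n\bm t}\in\mathcal Q_n$ for every $\bm t\in B_2(M)$.

Fix $\pi$ on $B_2(M)$. Let $\Pi_n$ be the prior $Q=P^{\lambda_n\bm T}$ with $\bm T\sim\pi$. Both $\bm u_Q$ and $\bm v_Q$ equal $\bm T+o(1)$ uniformly, so Lemma~\ref{lem:cumulant}(c) gives $\bm Y_n\Rightarrow\bm T+\bm G$. Given $\bm T=\bm t$, the density of the sample with respect to $P^{\otimes n}$ is
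\begin{equation}
\exp\{\lambda_n\bm t^\top\bm Y_n-K_P(\lambda_n\bm t)\}
=(1+o(1))\exp\{\bm t^\top(\lambda_n\bm Y_n)-\tfrac12\|\bm t\|^2\}.
\label{eq:likelihood}
\end{equation}
The $o(1)$ term is uniform in $\bm t$ and does not depend on the sample. By Bayes' formula, the posterior law of $\bm T$ has density $1+o(1)$ with respect to the posterior law in \eqref{eq:gaussian_posterior} at $\bm y=\lambda_n\bm Y_n$. Since $\bm T$ is bounded and $\bm m_\pi$ is continuous,
\[
\bm m_n=\bm m_\pi(\lambda_n\bm Y_n)+o(1)\Rightarrow\bm m_\pi(\bm T+\bm G).
\]
Lemma~\ref{lem:bayes} and \eqref{eq:pass} now give $\mathcal R_n/a_n\ge J_n(\Pi_n)\to J(\pi)$. Take the supremum over $\pi$.
\end{proof}

\subsection{The exact limit}
\begin{proof}[Proof of (ii)]
Lemmas~\ref{lem:cumulant}(a) and~\ref{lem:bias}(b) give $\sup_{Q\in\mathcal Q_n}\|\bm u_Q\|\le M+o(1)$. In particular, $\mathcal R_n$ is finite. By Lemma~\ref{lem:bayes}, choose priors $\Pi_n$ with
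\[
\mathcal R_n/a_n=J_n(\Pi_n)+o(1).
\]
Under these priors, $\bm u_Q$ and its posterior mean $\bm m_n$ are uniformly bounded, and $\bm Y_n$ is tight by Lemma~\ref{lem:cumulant}(b). Pass to a subsequence along which $\mathcal R_n/a_n$ tends to its upper limit and
\[
(\bm u_Q,\bm Y_n,\bm m_n)\Rightarrow(\bm T,\bm Y,\bm m).
\]
The law $\pi$ of $\bm T$ is supported on $B_2(M)$. Since $\bm u_Q-\bm v_Q\to\bm0$ uniformly, Lemma~\ref{lem:cumulant}(c) shows that $(\bm T,\bm Y)$ has the law of $(\bm T,\bm T+\bm G)$.

Let $h:\R^d\to\R$ be bounded and continuous. Because $\bm Y_n$ is a function of the sample,
\[
\E[(\bm u_Q-\bm m_n)h(\bm Y_n)]=\bm0.
\]
The integrands are uniformly bounded, so in the limit $\E[(\bm T-\bm m)h(\bm Y)]=\bm0$. As $h$ is arbitrary,
\[
\E[\bm m\mid\bm Y]=\E[\bm T\mid\bm Y]=\bm m_\pi(\bm Y).
\]
Jensen's inequality gives $\E\varphi(\bm m)\ge\E\varphi(\bm m_\pi(\bm Y))$. By \eqref{eq:pass},
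\[
\limsup_{n\to\infty}\frac{\mathcal R_n}{a_n}=\E\varphi(\bm T)-\E\varphi(\bm m)\le J(\pi)\le V.
\]
Together with (i), this proves (ii).
\end{proof}

\subsection{The rate of truncated SAA}
\begin{proof}[Proof of (iii)]
The first inequality follows from (i) with $c=V/2$, and the second holds by the definition of $\mathcal R_n$. For the third, let $\bm w=\bm w_*(\widetilde{\bm\mu}_n)$. Then
\[
f_*(2\widetilde{\bm\mu}_n-\bm\mu_Q)\ge\bm w^\top(2\widetilde{\bm\mu}_n-\bm\mu_Q)=2f_*(\widetilde{\bm\mu}_n)-\bm w^\top\bm\mu_Q,
\]
and so
\[
R_Q(\bm w)\le f_*(\bm\mu_Q)+f_*(2\widetilde{\bm\mu}_n-\bm\mu_Q)-2f_*(\widetilde{\bm\mu}_n).
\]
The affine part of $f_*$ cancels from this second difference. Put $\hat{\bm u}=\sqrt n\,\Sigma^{-1/2}(\widetilde{\bm\mu}_n-\bm\mu)$. By Lemma~\ref{lem:bias}(b) with $Q=P$, the difference $\hat{\bm u}-\bm Y_n$ is a deterministic $o(1)$. Using $\varphi_n\ge0$, Lemma~\ref{lem:growth}, and the bound on $\bm u_Q$ from the proof of (ii), we obtain
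\[
\frac{R_Q(\bm w)}{a_n}\le\varphi_n(\bm u_Q)+\varphi_n(2\hat{\bm u}-\bm u_Q)-2\varphi_n(\hat{\bm u})\le C(1+\|\bm Y_n\|)^p
\]
for all $Q\in\mathcal Q_n$. By Lemma~\ref{lem:cumulant}(b), the expectation of the right side is bounded uniformly in $Q$ and large $n$.
\end{proof}

\end{document}
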